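# Exact threshold for complete reversal of the non-Hermitian skin effect in coupled chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Hatano-Nelson chains whose eigenmodes gather at the left end can, once coupled, carry all their eigenmodes to the right end. The known criterion for this reversal comes from perturbation theory at infinitely strong coupling. We solve the problem for arbitrary coupling and energy offset. Every eigenmode is reversed if and only if the hoppings lie in a certain window and the coupling exceeds an explicit threshold, at which the periodic spectrum develops a cusp. The statement concerns the eigenvectors of finite ladders of all lengths, and it yields their optimal common decay rate. We also find the weakest coupling that can reverse a chain, which may be far smaller than the hopping of its partner. For any number of chains with hoppings of equal sign, we show that no Hermitian on-site coupling reverses any part of the generalized Brillouin zone.

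*Introduction.—* Under open boundary conditions, non-reciprocal hopping [1] drives the eigenmodes of a lattice to one edge. This non-Hermitian skin effect (NHSE) is described by the generalized Brillouin zone (GBZ) [2,3] and is tied to the winding of the periodic spectrum [4]. Li, Teo, Mu, and Gong found that a Hermitian coupling between two chains with the same skin direction can reverse that direction for all eigenmodes [5]. The reversal has since been demonstrated in a quantum walk [6]. Coupled chains also show critical and size-dependent skin effects [7], and other routes to reversal use periodic modulations or non-reciprocal rungs [8].

The criterion of Ref. [5] is a first-order result at strong coupling. It does not say how strong the coupling must be, and it does not involve the energy offset between the chains. At finite coupling, the transition was located numerically from an average over eigenmodes. Such an average cannot separate complete reversal from a bipolar NHSE [9], in which some modes stay behind. To our knowledge, the condition for reversing *all* modes at finite coupling has not been determined.

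In this work we give a necessary and sufficient condition. It shows that there is a single threshold, with no re-entrant behavior, and that no intermediate coupling gives complete reversal outside the strong-coupling window. Spectral winding alone need not decide localization in multiband systems [10], so we prove the result for the eigenvectors themselves. The proofs are completed in the Supplementary Materials.

*Exact condition for complete reversal.—* We consider the ladder of Ref. [5],

$$
\hat H=\sum_{j=a,b}\sum_{x=1}^{L-1}t_j\big(e^{\alpha_j}\hat j^\dagger_x\hat j_{x+1}+e^{-\alpha_j}\hat j^\dagger_{x+1}\hat j_x\big)+\sum_{x=1}^L\big[t_\perp(\hat a_x^\dagger\hat b_x+\hat b_x^\dagger\hat a_x)+\mu(\hat a_x^\dagger\hat a_x-\hat b_x^\dagger\hat b_x)\big].\tag{1}
$$

All parameters are real, with $t_j\neq0$ and $\alpha_j>0$, so each isolated chain localizes on the left. Let $\psi_x\in\mathbb C^2$ be the amplitude of a right eigenvector on rung $x$. We call the NHSE *completely reversed* if there are constants $\kappa>0$ and $\mathcal C$ such that every eigenvector, for every $L$, obeys

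$$
\|\psi_x\|\le \mathcal C\,e^{-\kappa(L-x)}\|\psi_L\|.\tag{2}
$$

This excludes even a single bound state at the left end.

Set $C_j=|t_j|\cosh\alpha_j$ and $S_j=|t_j|\sinh\alpha_j$. Label the chains so that $S_a\ge S_b$, and define

$$
\begin{gathered}
s_\pm=S_a\pm S_b,\qquad c_\pm=C_b\pm C_a,\qquad U_j(K)=S_j\cos K+iC_j\sin K,\\
U(K)=U_a-U_b=s_-\cos K-ic_-\sin K,\qquad V(K)=c_+\cos K+is_+\sin K .
\end{gathered}
$$

**Our main result is that the NHSE is completely reversed if and only if**

$$
t_at_b<0,\qquad s_->0,\qquad c_->0,\tag{3}
$$

**and**

$$
|t_\perp|>t_c=\max(t_{\rm I},t_{\rm II}).\tag{4}
$$

The two couplings in Eq. (4) are

$$
t_{\rm I}=\frac{2\sqrt{S_aS_b}}{s_-}\,(|\mu|+c_+),\qquad
t_{\rm II}=\left.\frac{2\sqrt{|U_aU_b|}}{|U|}\,\big||\mu|+V\big|\,\right|_{K=K_*}.\tag{5}
$$

Here $K_*\in(0,\pi/2)$ solves

$$
\arg(|\mu|+V)+\phi+\chi=\pi,\qquad \phi=\tfrac12(\arg U_a+\arg U_b),\qquad \chi=-\arg U .\tag{6}
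$$

Under Eq. (3), all three angles increase with $K$, and their sum runs from $0$ to a value above $\pi$. Hence $K_*$ exists and is unique.

Equation (3) is equivalent to the strong-coupling inequality $|t_ae^{\alpha_a}+t_be^{\alpha_b}|<|t_ae^{-\alpha_a}+t_be^{-\alpha_b}|$ of Ref. [5]. What is new is its necessity at every coupling, together with the exact threshold (4). If Eq. (3) holds but $|t_\perp|<t_c$, every sufficiently long ladder still has an eigenmode exponentially localized on the left.

The criterion also fixes the localization length. The supremum of the rates allowed in Eq. (2) equals the supremum of those $\kappa>0$ for which Eqs. (3) and (4) hold with $\alpha_j$ replaced by $\alpha_j+\kappa$.

*Physics of the threshold.—* A wave $\psi_x\propto\beta^x$ has energy $E$ when

$$
f(\beta,E)=(h_a+\mu-E)(h_b-\mu-E)-t_\perp^2=0,\qquad h_j=t_j(e^{\alpha_j}\beta+e^{-\alpha_j}\beta^{-1}).\tag{7}
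$$

Order the roots as $|\beta_1|\le\dots\le|\beta_4|$. We show that complete reversal is equivalent to

$$
M\equiv\min_{E\in\mathbb C}|\beta_3(E)|>1 .\tag{8}
$$

The minimum exists because $|\beta_3|\to\infty$ as $|E|\to\infty$.

Call $E$ a *double point* if two roots, counted with multiplicity, lie on the unit circle. Double points are the self-intersections and cusps of the periodic spectrum. Since $\beta_1\beta_2\beta_3\beta_4=e^{-2(\alpha_a+\alpha_b)}$, one root always lies strictly inside the circle. Any double point therefore has $|\beta_3|\le1$ and prevents complete reversal.

To locate the double points for $t_at_b<0$, we take $t_a>0>t_b$, $\mu\ge0$ and $t\equiv t_\perp\ge0$. This loses no generality, because the maps $\hat j_x\to(-1)^x\hat j_x$, $\hat b_x\to-\hat b_x$ and $\hat H\to-\hat H$ preserve $\|\psi_x\|$. As in the auxiliary GBZ method [11], write two roots of equal modulus as $e^{i(K\pm q)}$ with real $q$, and put $\xi=\cos q$. Equation (7) becomes

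$$
(p_a\pm2iU_a\sin q)(p_b\mp2iU_b\sin q)=t^2 .
$$

Here $p_j$ is the mean of the corresponding bracket of Eq. (7) over the two roots, so $p_a-p_b=2(\mu+\xi V)$.

The difference of the two equations gives $U_ap_b=U_bp_a$. For a double root, $\partial_\beta f=0$ gives the same relation. Thus $p_j=2U_jX$ for some $X$, with $UX=\mu+\xi V$ and $4U_aU_b(X^2+1-\xi^2)=t^2$. Eliminating $X$ yields

$$
4U_aU_b\big[(\mu+\xi V)^2+(1-\xi^2)U^2\big]=t^2U^2 .\tag{9}
$$

The steps are reversible when $U\ne0$. In the window (3), double points thus correspond to solutions with real $K$ and $|\xi|\le1$.

Solutions with $\xi=\pm1$ are cusps, where a saddle point of $E(\beta)$ lies on the unit circle, as studied in other models in Ref. [12]. The coupling $t_{\rm I}$ produces a cusp at $K=0$, and $t_{\rm II}$ produces a pair at $\pm K_*$. As $t$ is lowered from infinity, the spectrum could in principle first touch itself at two different momenta. The central step of our proof shows that this never happens before a cusp forms, which is why the threshold is explicit.

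*How much coupling is needed.—* For the example of Ref. [5], with $t_a=0.75$, $t_b=-1$, $\alpha_a=0.5$, $\alpha_b=0.2$ and $\mu=0.5$, evaluating Eqs. (5) and (6) gives

$$
t_{\rm I}\approx7.0,\qquad K_*\approx1.24,\qquad t_c=t_{\rm II}\approx12.5 .
$$

This agrees with the complete reversal reported there at $t_\perp=15$. It is about twice the value $6.3$ at which the mode-averaged indicator changes sign, so long ladders retain left-localized modes well beyond that point. At large offset, $K_*\to\pi/2$ and the threshold grows linearly:

$$
t_c/|\mu|\to2\max\big(\sqrt{S_aS_b}/s_-,\ \sqrt{C_aC_b}/c_-\big).
$$

Complete reversal does not require the coupling to be the largest energy scale. With $\rho=C_b/C_a>1$, we prove that

$$
t_c^2>8C_a^2\,\frac{\rho(\rho+1)^2}{(\rho-1)(\rho^2+4\rho-1)},\tag{10}
$$

and that the right side is the exact infimum at fixed $C_a$ and $C_b$. It is smallest at the root $\rho\approx12.76$ of $\rho^3-13\rho^2+3\rho+1=0$. Over all ladders, therefore, $\inf t_c/C_a\approx2.78$. As $\rho\to\infty$, the infimum of $t_c$ tends to $2\sqrt2\,C_a$. Complete reversal thus occurs at arbitrarily small $|t_\perp/t_b|$, far outside the perturbative regime.

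The sign condition in Eq. (3) extends beyond two chains. Take $N$ chains with all $t_j$ of one sign, coupled on every rung by the same arbitrary Hermitian matrix. Their whole GBZ lies in the annulus

$$
e^{-\max_j\alpha_j}\le|\beta|\le e^{-\min_j\alpha_j}.\tag{11}
$$

No such coupling can reverse a part of the GBZ, or even make its skin effect weaker than that of the weakest chain.

*Summary.—* We have determined exactly when a coherent on-site coupling reverses every eigenmode of two Hatano-Nelson chains. The threshold is set by a cusp of the periodic spectrum, and it yields both the optimal decay rate and the least coupling required. We have not treated the coupling at which the *first* mode reverses, off-diagonal interchain hopping, or the quantum walk of Ref. [5].

---

# Supplementary Materials

## I. From the roots to the eigenmodes

If $\alpha_a=\alpha_b$, the substitution $\psi_x=e^{-\alpha_ax}\varphi_x$ gives a Hermitian, reflection-symmetric ladder. It has eigenvectors with $\|\varphi_1\|=\|\varphi_L\|\neq0$, so Eq. (2) fails, and so does Eq. (3). If $t_\perp=0$, the same argument applies to each chain, and Eq. (4) fails. For the ladder we therefore assume $\alpha_a\ne\alpha_b$ and $t_\perp\ne0$ from now on.

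Put $\Psi_x=(\psi_{x+1},\psi_x)$. The eigenvalue equation reads $\Psi_x=T(E)\Psi_{x-1}$, where $T$ is invertible with eigenvalues $\beta_1,\dots,\beta_4$. The boundary conditions are $\psi_0=\psi_{L+1}=0$. Below, $\lesssim$ hides constants independent of the sites, of $L$ and of the eigenvector.

**(a)** *No $T$-invariant subspace of dimension at most two contains a nonzero vector $(\psi,0)$ or $(0,\psi)$.*

By the Cayley-Hamilton theorem, a solution in such a subspace obeys $\psi_{x+1}+g_1\psi_x+g_0\psi_{x-1}=0$ for all integers $x$, with scalars $g_1$ and $g_0\ne0$. Suppose it vanishes on a rung, say $\psi_0=0$. The eigenvalue equation on that rung gives $(e^{\alpha_j}-e^{-\alpha_j}/g_0)\psi_1^j=0$ for $j=a,b$. Since $\alpha_a\neq\alpha_b$, one component of $\psi_1$ vanishes. By the recurrence, the solution vanishes on that whole chain. Then $t_\perp\ne0$ forces it to vanish on the other chain.

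**(b)** *If $|\beta_3|>\varrho$ on a compact set of energies, all eigenvectors with energy in that set obey $\|\psi_x\|\lesssim\varrho^{-(L-x)}\|\psi_L\|$. If instead $|\beta_2|<\varrho$ on the set, they obey $\|\psi_x\|\lesssim\varrho^{x}\|\psi_1\|$.*

By compactness it suffices to work near one energy. For the first claim, choose $\varrho_1\in(\varrho,|\beta_3|)$ different from all the moduli $|\beta_i|$. Let $P_<$ and $P_>$ be the spectral projectors of $T$ inside and outside this radius. They are continuous in $E$. The Cauchy formula gives $\|T^nP_<\|\lesssim\varrho_1^n$ and $\|T^{-n}P_>\|\lesssim\varrho_1^{-n}$, locally uniformly in $E$.

Since $P_<$ has rank at most two, (a) gives $\|\Psi_0\|\lesssim\|P_>\Psi_0\|$. Hence

$$
\|P_<\Psi_x\|\lesssim\varrho_1^x\|P_>\Psi_0\|\lesssim\|P_>\Psi_x\|\lesssim\varrho_1^{-(L-x)}\|\Psi_L\| .
$$

This proves the first claim. The second follows in the same way, using $T^{-1}$ and starting from the right end.

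**(c)** *Let $t_at_b<0$ and $\varrho>M$. For all large $L$, the ladder has an eigenvalue in the bounded open set $\Omega=\{E:|\beta_3|<\varrho\}$.*

We use the standard method for limiting zeros [13], checking its nondegeneracy conditions here. The eigenvalues are the zeros of the determinant $\Delta_L(E)$ of the map $\psi_1\mapsto\psi_{L+1}$ at $\psi_0=0$. This determinant is a matrix element of $(\wedge^2T)^L$. Where $|\beta_2|<|\beta_3|$, the dominant eigenvalue $\beta_3\beta_4$ of $\wedge^2T$ is simple, and its coefficient is nonzero by (a). At such energies,

$$
L^{-1}\ln|\Delta_L|\to\ln|\beta_3\beta_4| .
$$

These energies are dense. Otherwise two analytic branches of roots would have a constant ratio $e^{2iq}$. No root is constant in $E$, since $f$ is monic in $E$. Equation (9) would then hold for an open set of complex $K$, and hence for all $K$. But it fails at $K=i\alpha_a$, where $U_a=0$ and $U\ne0$.

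Now suppose that $\Delta_L$ has no zero in $\Omega$ for infinitely many $L$. The corresponding functions $L^{-1}\ln|\Delta_L|$ are harmonic and uniformly bounded above on $\Omega$. Harnack's theorem and density imply that $\ln|\beta_3\beta_4|$ is harmonic there. The logarithm of the spectral radius of an analytic matrix function is subharmonic [14], so $\ln|\beta_4|$ is subharmonic. Thus $\ln|\beta_3|$ is superharmonic on $\Omega$. It equals $\ln\varrho$ on $\partial\Omega$ and is smaller inside, which contradicts the minimum principle.

**Consequence.** Let $t_at_b<0$. All spectra lie in one bounded set, so (b) gives Eq. (2) for every $\kappa<\ln M$. Conversely, (c) and the second part of (b) show that, for any $\varrho>M$, every long ladder has an eigenvector with

$$
\|\psi_x\|\lesssim\varrho^x\|\psi_1\| .\tag{S1}
$$

So Eq. (2) fails for $\kappa>\ln M$. This proves criterion (8) and identifies $\ln M$ as the optimal rate.

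## II. Chains with hoppings of equal sign

Let $h(\beta)=\mathrm{diag}(h_1,\dots,h_N)+J$ with $J=J^\dagger$. We may take all $t_j>0$. Consider the $2N$ roots of $\det[h(\beta)-E]$, which are finite and nonzero.

For $\mathrm{Im}E>0$ no root is real, because $h(\beta)$ is Hermitian for real $\beta$. As $E\to i\infty$, $N$ roots behave as $t_je^{-\alpha_j}/E$ and $N$ as $Ee^{-\alpha_j}/t_j$. By continuity, each half of the $\beta$ plane contains exactly $N$ roots whenever $\mathrm{Im}E>0$.

A normalized null vector $v$ of $h(\beta)-E$ satisfies

$$
\mathrm{Im}E=\mathrm{Im}\beta\,\sum_j|v_j|^2t_j\big(e^{\alpha_j}-e^{-\alpha_j}|\beta|^{-2}\big).
$$

The $N$ roots in the lower half-plane therefore have $|\beta|<e^{-\min\alpha_j}$, and the other $N$ have $|\beta|>e^{-\max\alpha_j}$. Using $h(\beta)^\dagger=h(\bar\beta)$ and continuity, we obtain for all $E$

$$
|\beta_N|\le e^{-\min\alpha_j},\qquad|\beta_{N+1}|\ge e^{-\max\alpha_j}.
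$$

The GBZ is given by $|\beta_N|=|\beta_{N+1}|$, so Eq. (11) follows. For $N=2$, statement I(b) shows that every eigenmode is left-localized. Thus $t_at_b<0$ is necessary for reversal. From now on we take $t_a>0>t_b$, $\mu\ge0$ and $t>0$.

## III. Absence of double points above the threshold

Assume Eq. (3). We show that every solution of Eq. (9) with real $K$ and $|\xi|\le1$ has $t\le t_c$. The symmetries $K\to-K$ and $(K,\xi)\to(K+\pi,-\xi)$ let us take $K\in[0,\pi/2]$. Define

$$
\tau_j=S_j/C_j,\qquad \sigma=s_-/c_-,\qquad y=\tan^2K,
$$

$$
Y=2\sqrt{U_aU_b}=|Y|e^{i\phi},\qquad \Gamma=U/Y=|\Gamma|e^{-i(\phi+\chi)}.
$$

Then $\tau_b<\tau_a<1$, and Eq. (9) reads

$$
(\mu+\xi V)^2+(1-\xi^2)U^2=t^2\Gamma^2 .\tag{S2}
$$

We will also use

$$
\frac{|\Gamma(K)|^4}{\Gamma(0)^4}=\frac{(1+y/\sigma^2)^2}{(1+y/\tau_a^2)(1+y/\tau_b^2)} .\tag{S3}
$$

### A. Solutions bounded by $t_{\rm I}$

Since $|U|,|V|\le c_+$, Eq. (S2) implies $t|\Gamma|\le\mu+c_+$. If $K=0$ or $\sigma\le\tau_b$, Eq. (S3) gives $|\Gamma|\ge\Gamma(0)$. In these cases $t\le(\mu+c_+)/\Gamma(0)=t_{\rm I}$.

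### B. Monotonicity along the line of cusps

For $0<K<\pi/2$, write $U_a/U_b=re^{-i\theta}$ with $0<\theta<\pi/2$. Then

$$
-\mathrm{Im}\,\Gamma=\frac{1+r}{2\sqrt r}\sin\frac\theta2,\qquad-\mathrm{Re}\,\Gamma=\frac{1-r}{2\sqrt r}\cos\frac\theta2 .
$$

Reading $\sin\theta$ and $\cos\theta$ from $\bar U_aU_b$, we find

$$
\frac{-\mathrm{Im}\,\Gamma}{\sin K}=\frac{(S_aC_b-S_bC_a)\cos K\,\big(|U_a|^{-1}+|U_b|^{-1}\big)}{\sqrt{8\big(|U_aU_b|+S_aS_b\cos^2K+C_aC_b\sin^2K\big)}} .
$$

This decreases strictly with $K$, because $C_j>S_j$. Therefore

$$
t_*(K)\equiv\frac{s_+\sin K}{-\mathrm{Im}\,\Gamma}\quad\text{is strictly increasing.}\tag{S4}
$$

Next, $r$ decreases from $r_0=S_a/S_b$ to $r_1=C_a/C_b$. The ratio $U_a/U_b$ is a Möbius function of $\tan K$, and it lies on the circle with diameter $[r_1,r_0]$. Thus $(r_0+r_1)r\cos\theta=r^2+r_0r_1$, which gives

$$
-\mathrm{Re}\,\Gamma=(1-r)\sqrt{\frac{(1+r_0/r)(1+r_1/r)}{8(r_0+r_1)}} .\tag{S5}
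$$

Once this quantity is positive, it increases with $K$.

Let $K_\nu$ and $t_\nu$ denote $K_*$ and $t_{\rm II}$ at offset $\nu\ge0$. Equations (5) and (6) state that

$$
\nu+V(K_\nu)=-t_\nu\Gamma(K_\nu).\tag{S6}
$$

In particular, $t_\nu=t_*(K_\nu)$ and $-\mathrm{Re}\,\Gamma(K_\nu)>0$. By Eq. (6), $K_\nu$ increases with $\nu$, and so does $t_\nu$.

### C. Comparison of a general solution with a cusp

Define

$$
W=\Gamma\sqrt{t^2-(1-\xi^2)Y^2},\qquad Z(K,\xi)=-W-\xi V .
$$

The radicand lies in the closed lower half-plane. We take its square root in the closed fourth quadrant, so that $W$ is continuous. After a possible change of the sign of $\xi$, Eq. (S2) becomes

$$
Z(K,\xi)=m,\qquad m=\pm\mu .\tag{S7}
$$

For $0<K<\pi/2$, the square root has argument $-\delta$ with $0\le\delta<\pi/2-\phi$. Hence $\arg W=-(\phi+\chi+\delta)\in(-\pi,0)$. The imaginary part of Eq. (S7) then requires $\xi>0$.

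With $\lambda=1-\xi^2$, we have $\partial_\lambda(-W)=U^2/(2W)$. Its argument is $\phi+\delta-\chi\in(-\pi/2,\pi/2)$. So $-\mathrm{Re}\,W$ increases with $\lambda$, and any solution obeys

$$
m\ge-t\,\mathrm{Re}\,\Gamma(K)-c_+\cos K .\tag{S8}
$$

The inequality $-\mathrm{Re}\,W\ge-t\,\mathrm{Re}\,\Gamma$ extends to $K=\pi/2$ by continuity, and so does Eq. (S8).

If $\chi\le\phi$, then $-\mathrm{Im}\,W$ is also nondecreasing in $\lambda$. In that case $s_+\sin K\ge-\mathrm{Im}\,W\ge-t\,\mathrm{Im}\,\Gamma$, that is,

$$
t\le t_*(K)\qquad\text{if }\chi(K)\le\phi(K).\tag{S9}
$$

### D. Solutions bounded by $t_{\rm II}$

By part A, we may assume $K>0$ and $\sigma>\tau_b$. Put $\nu=\max(m,0)\le\mu$. Since $t_\nu\le t_{\rm II}$, it suffices to show $t\le t_\nu$.

*Case 1: $K\ge K_\nu$.* Equations (S8) and (S5) give $\nu\ge-t\,\mathrm{Re}\,\Gamma(K_\nu)-c_+\cos K_\nu$. Comparison with the real part of Eq. (S6) gives $t\le t_\nu$.

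*Case 2: $K<K_\nu$ and $\chi\le\phi$.* Equations (S9) and (S4) give $t<t_\nu$.

For the remaining cases, let $X=(m+\xi V)/U=-W/U$. Its argument is $\pi-\phi-\delta\in(\pi/2,\pi)$. Direct multiplication gives $|U|^2X=-A+iB\sin K\cos K$, where

$$
\begin{aligned}
A&=\xi A_0-ms_-\cos K, & A_0&=s_+c_-\sin^2K-c_+s_-\cos^2K,\\
B&=\xi B_0+mc_-/\cos K, & B_0&=c_+c_-+s_+s_- .
\end{aligned}
$$

The range of $\arg X$ shows that $A>0$ and $B>0$. The imaginary part of $X^2+1-\xi^2=t^2/Y^2$ gives

$$
t^2=\frac{AB}{2D|\Gamma|^4},\qquad D=S_aC_b+S_bC_a .\tag{S10}
$$

Denote the right side at $\xi=1$ and $m=\nu$ by

$$
F_\nu(K)=\frac{A_0}{2D|\Gamma|^4}\Big(1-\frac{\nu s_-\cos K}{A_0}\Big)\Big(B_0+\frac{\nu c_-}{\cos K}\Big).
$$

The cusp (S6) is itself a solution, so $F_\nu(K_\nu)=t_\nu^2$.

The function $F_\nu$ increases on the interval where $A_0>\nu s_-\cos K$, which extends to $\pi/2$. Its last two factors are positive and nondecreasing there, since $A_0$ increases. By Eq. (S3), its first factor is a positive multiple of

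$$
\frac{y+\tau_a^2}{y+1}\cdot\frac{y+\tau_b^2}{y+\sigma^2}\cdot\frac{y-y_0}{y+\sigma^2},\qquad y_0=\frac{c_+s_-}{s_+c_-}.
$$

Each fraction is positive and increasing for $y>y_0$, because $\tau_a<1$ and $\tau_b<\sigma$.

*Case 3: $K<K_\nu$, $\chi>\phi$ and $m\ge0$.* Here $m=\nu$, and $A>0$ implies $A_0>\nu s_-\cos K$. Both $A$ and $B$ increase with $\xi$. Hence $t^2\le F_\nu(K)\le F_\nu(K_\nu)=t_\nu^2$.

*Case 4: $K<K_\nu$, $\chi>\phi$ and $m<0$.* Here $\nu=0$. We first show that $\chi>\phi$ also holds at $K_0$. The sign of $\phi-\chi$ is that of $\mathrm{Im}(Y^2U^2)$, which is the sign of

$$
\sigma\big[(\tau_a+\tau_b)\sigma-2\tau_a\tau_b\big]+(2\sigma-\tau_a-\tau_b)\,y .
$$

If the coefficient of $y$ were nonnegative, the constant term would be nonnegative too. The expression is negative at $K$, so it decreases with $y$ and is negative at $K_0$.

Now use the identity $c_-A+s_-B\cos^2K=\xi s_+|U|^2$. It turns Eq. (S10) into

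$$
t^2=\xi^2\,\Phi(K)\,p(1-p),\qquad p=\frac{s_-B\cos^2K}{\xi s_+|U|^2},\qquad\Phi=\frac{s_+^2|Y|^4}{2Ds_-c_-\cos^2K}.
$$

The function $\Phi$ increases with $K$. Since $m<0$,

$$
0<p<p_0(K)\equiv\frac{s_-B_0}{s_+(s_-^2+c_-^2y)},
$$

and $F_0=\Phi\,p_0(1-p_0)$. At the cusp $K_0$ we have $\arg X=\pi-\phi$, so $p_0/(1-p_0)=\tan\phi/\tan\chi<1$. Thus $p_0(K_0)<1/2$.

Let $K'$ be the first point of $[K,K_0]$ at which $p_0\le1/2$. Either $K'=K$ or $p_0(K')=1/2$. In both cases $p(1-p)\le p_0(K')[1-p_0(K')]$. Also $A_0(K')>0$, since $1-p_0=c_-A_0/(s_+|U|^2)$. Therefore

$$
t^2\le F_0(K')\le F_0(K_0)=t_0^2 .
$$

All cases are covered, so there is no double point for $t>t_c$.

## IV. Proof of the criterion

### A. Sufficiency

Assume Eq. (3). We first show that $M>1$ for large $t$. Otherwise there is a sequence of pairs $(t,E)$ with $t\to\infty$ and three roots in the closed unit disk. We have

$$
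f=E^2-t^2-E(h_a+h_b)+(h_a+\mu)(h_b-\mu),\qquad h_a+h_b=(s_--c_-)\beta-(s_-+c_-)\beta^{-1}.
$$

Divide $\beta^2f$ by $\max(|E|,|E^2-t^2|)$, which diverges. Along a subsequence, the polynomials converge to

$$
\beta\big\{u\beta-v\big[(s_--c_-)\beta^2-(s_-+c_-)\big]\big\},\qquad(u,v)\ne(0,0).
$$

Because $|s_--c_-|<s_-+c_-$, the expression in braces has at most one zero in the closed disk. The limit thus has at most two zeros there, which contradicts Hurwitz's theorem.

Next, $M=1$ implies a double point. Otherwise, at a minimizing energy, $\beta_3$ would be a simple root and the only one of modulus one. It would then be analytic, nonzero and nonconstant nearby, so its modulus could not have a minimum.

By Sec. III, $M\neq1$ for all $t>t_c$. Since $M$ is continuous in $t$, we have $M>1$ throughout this range.

### B. Necessity of Eq. (3) and of $t>t_{\rm I}$

Assume $M>1$, with only the labeling convention $s_-\ge0$. There are no double points. For real $E$, nonreal roots come in conjugate pairs, so a root on the unit circle must equal $\epsilon=\pm1$. This happens at four distinct real energies:

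$$
E_{\epsilon,\pm}=-\epsilon c_-\pm R_\epsilon,\qquad R_\epsilon=\sqrt{(\mu+\epsilon c_+)^2+t^2}.
$$

The corresponding slopes along the real $\beta$ axis are

$$
\frac{dE}{d\ln|\beta|}=\epsilon\Big[s_-\pm s_+\frac{\mu+\epsilon c_+}{R_\epsilon}\Big].
$$

They are nonzero because the root is simple.

At each of these levels, one root is inside the circle, one is on it, and two are outside. For real $E$ beyond the extreme levels, two roots are inside, as they are for $|E|\to\infty$. The slope must therefore be negative at the highest level and positive at the lowest.

The slope at $E_{+,+}$ is positive, so the highest level is $E_{-,+}$. This means

$$
2c_->R_+-R_-\ge0 .\tag{S11}
$$

In particular $c_->0$, and the lowest level is $E_{+,-}$. Positivity of its slope gives $s_-R_+>s_+(\mu+c_+)$. Since $s_+^2-s_-^2=4S_aS_b$, this says that $s_->0$ and $t>t_{\rm I}$.

### C. Necessity of $t>t_{\rm II}$

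Keep the assumption $M>1$ and suppose that $t\le t_{\rm II}$. Equation (S11) places $(\mu,t)$ between the branches of a hyperbola with foci $(\pm c_+,0)$. Since $c_+^2-c_-^2=4C_aC_b$, it is equivalent to

$$
\mu<c_-\sqrt{1+t^2/(4C_aC_b)}=Z(\pi/2,0).
$$

There are no double points, so $Z\ne\mu$ on the rectangle $0\le K\le\pi/2$, $0\le\xi\le1$. Consider its four sides.

1. On $K=0$, the inequality $t>t_{\rm I}$ gives $t\Gamma(0)>c_+>s_-$. Hence $W>0$ and $Z<0$.
2. On $\xi=0$ with $0<K<\pi/2$, we have $\mathrm{Im}Z>0$.
3. On $K=\pi/2$ with $\xi>0$, we have $\mathrm{Im}Z=-\xi s_+<0$.
4. On $\xi=1$ with $0<K<\pi/2$, $Z$ is real only if $t_*(K)=t$. By Eq. (S4), this requires $K\le K_*$. There $\arg(Z+V)=\pi-\phi-\chi\ge\arg(\mu+V)$, so $Z\le\mu$.

The image of the boundary thus meets the ray $(\mu,\infty)$ only at the corner $(\pi/2,0)$, where it passes from one half-plane to the other. It winds once around $\mu$, so $Z=\mu$ somewhere in the rectangle. This contradiction completes the proof of Eqs. (3) and (4).

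### D. Decay rate and modes below the threshold

Replacing both $\alpha_j$ by $\alpha_j+\kappa$ divides all roots by $e^\kappa$. The shifted ladder therefore satisfies Eqs. (3) and (4) exactly when $\kappa<\ln M$. This gives the optimal rate stated in the main text.

Now suppose that Eq. (3) holds and $t<t_c$. Both facts persist under a small negative shift $\kappa$, because $t_c$ is continuous in the $\alpha_j$. Hence $\ln M\le\kappa<0$. Equation (S1) with $M<\varrho<1$ then gives a left-localized eigenmode in every long ladder.

## V. The least coupling

Since $t_c\ge t_{\rm II}\ge t_0$, it suffices to bound $t_0$. At $K=K_0$, define

$$
\gamma=\frac\pi2-\chi,\qquad\gamma'=\frac\pi2-\phi,\qquad g=|V|\cos\gamma .
$$

Equation (6) gives $\arg V=\gamma+\gamma'$. From $|U_j|>C_j\sin K$ and $|U|=c_-\sin K/\cos\gamma$, we obtain

$$
t_0^2>4C_aC_b\,g^2/c_-^2 .\tag{S12}
$$

The real part of $V$ gives $c_+\cos K\le g$. For the imaginary part, note that $\tan\gamma=\sigma\cot K$. Convexity of the tangent gives $\tan\gamma'\le\frac12(\tau_a+\tau_b)\cot K$. Hence

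$$
s_+\sin K\le g(\tan\gamma+\tan\gamma')\le g\,s_+\eta\cot K,\qquad\eta=\frac1{c_-}+\frac1{2C_a}.
$$

It follows that $\cos^2K\le g^2/c_+^2$ and $\sin^2K\le g^2\eta/c_+$. Adding these gives $g^2\ge c_+^2/(1+\eta c_+)$. Equation (S12) then becomes

$$
t_c^2>\frac{8C_a^2C_b\,c_+^2}{c_-(4C_aC_b+c_+c_-)},
$$

which is Eq. (10).

To see that the bound is sharp, fix $C_a$ and $C_b$, set $\mu=0$, and let $S_a\to0$ with $S_b/S_a\to0$. Then $t_{\rm I}\to0$. To leading order, Eq. (6) reads $(s_+/c_+)\tan K=s_+\eta\cot K$, so $\tan^2K_0\to\eta c_+$ and $\gamma,\gamma'\to0$. Consequently $|U_j|\to C_j\sin K_0$ and $g^2\to c_+^2/(1+\eta c_+)$. Thus $t_c^2$ tends to the right side of Eq. (10).

## References

[1] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[2] S. Yao and Z. Wang, Phys. Rev. Lett. **121**, 086803 (2018).

[3] K. Yokomizo and S. Murakami, Phys. Rev. Lett. **123**, 066404 (2019).

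[4] N. Okuma, K. Kawabata, K. Shiozaki, and M. Sato, Phys. Rev. Lett. **124**, 086801 (2020); K. Zhang, Z. Yang, and C. Fang, Phys. Rev. Lett. **125**, 126402 (2020).

[5] L. Li, W. X. Teo, S. Mu, and J. Gong, "Direction reversal of non-Hermitian skin effect via coherent coupling," arXiv:2203.07400.

[6] X. Wang, L. Xiao, Q. Lin, K. Wang, H. Lin, and P. Xue, New J. Phys. **25**, 113039 (2023).

[7] L. Li, C. H. Lee, S. Mu, and J. Gong, arXiv:2003.03039; S. M. Rafi-Ul-Islam, Z. B. Siu, H. Sahin, C. H. Lee, and M. B. A. Jalil, arXiv:2108.02457; Y. Li, L. Li, and Z. Xu, arXiv:2508.02273.

[8] Q.-B. Zeng and R. Lü, arXiv:2203.08618; S. R. Padhi, A. Padhan, S. Banerjee, and T. Mishra, arXiv:2403.05382; P.-X. Li and Q.-B. Zeng, arXiv:2607.11454.

[9] F. Song, S. Yao, and Z. Wang, Phys. Rev. Lett. **123**, 246801 (2019).

[10] J. Sirker, arXiv:2603.22643.

[11] Z. Yang, K. Zhang, C. Fang, and J. Hu, Phys. Rev. Lett. **125**, 226402 (2020).

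[12] S. Longhi, Phys. Rev. Research **1**, 023013 (2019); W. Li, Z. Sun, Z. Yang, and F. Li, arXiv:2311.14302.

[13] H. Widom, Adv. Math. **13**, 284 (1974); A. D. Sokal, Combin. Probab. Comput. **13**, 221 (2004).

[14] Vesentini's theorem; see T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 6.4.
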